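\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\score}[2]{\langle #1,#2\rangle}
\newcommand{\Es}{\mathbb E^*}
\newcommand{\ind}{\mathbf 1}

\title{Vickrey Auctions with the Fewest\\ Contextual Privacy Violations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many bidders must suffer a contextual privacy violation in a $k$-item Vickrey auction with $n$ bidders. Let $L=n-k-1$, and let values be independent and identically distributed on a fine grid. We show that the minimum expected number of violations, over all protocols, is asymptotic to $L-(L-k)_+^2/(2L)$ as $n\to\infty$, uniformly in $k$. This value is attained by a \emph{two-clock protocol}, which ascends for some bidders, descends for the others, and does not use the prior. It belongs to a family of protocols that are maximally contextually private on every finite grid. We also determine the limiting frontier between the shares $\alpha$ of winners and $\beta$ of losers that can be protected: it is the parabola $\alpha^2+2\beta=1$. With obviously dominant strategies, the minimum on profiles without near-ties is exactly $L(k+1)/(k+2)$, which can be almost twice the unconstrained minimum.
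\end{abstract}

\section{Introduction}

A designer who runs a Vickrey auction has to find out who wins and at what price. The questions that establish these facts usually establish others too. An ascending clock shows where the losers stop, and a descending clock shows how much the winners would have paid. In choosing a format, the designer decides which bidders will disclose more than the outcome requires.

\citet{HH} call such a disclosure a \emph{contextual privacy violation}, and call a protocol \emph{maximally contextually private} if its set of violations is minimal under inclusion. Their Theorem~2 states that the ascending-join protocol for the $k$-item Vickrey auction is maximally contextually private and has obviously dominant strategies. \citet{CWZ} give a counterexample to the first assertion, and prove it for a modified ascending protocol, the exhaustive-challenge protocol. Their result identifies one protocol that cannot be improved for any bidder at any profile without a loss elsewhere. It leaves open whether some other protocol protects far more bidders.

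In this paper, we show that one does whenever the items serve a share of the bidders bounded below one half, and we find the asymptotically best protocol for every $k$. Write $L=n-k-1$ for the number of bidders who neither win nor set the price. For independent and identically distributed values on a fine grid, our main result (Theorem~\ref{thm:main}) is that the smallest expected number of violations is $(1+o(1))V$, where
\begin{equation}\label{eq:V}
V=\begin{cases}
\dfrac L2+k-\dfrac{k^2}{2L}&\text{if }k<L,\\[6pt]
L&\text{if }k\ge L.
\end{cases}
\end{equation}
The lower bound covers all protocols, including those that ask arbitrary questions and know the prior. The upper bound comes from putting a share $\min\{1,k/L\}$ of the bidders on an ascending clock and the others on a descending clock. In a large second-price auction, this violates the privacy of half of the bidders, against two thirds for the exhaustive-challenge protocol. When $1\ll k\ll n$, it violates the privacy of half of the bidders, against almost all of them.

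We review related work in Section~\ref{sec:lit} and set up the model in Section~\ref{sec:model}. In Section~\ref{sec:clocks}, we define a two-clock protocol $P_a$ for each number $a$ of ascending bidders. Theorem~\ref{thm:maximal} shows that $P_a$ is maximally contextually private whenever $k\le a\le n$. This result is exact: it holds on every finite type space, ties included. The endpoint $a=n$ is the exhaustive-challenge protocol.

In Section~\ref{sec:count}, we count violations. Theorem~\ref{thm:osp} shows that, away from near-ties, $P_n$ has stochastically the fewest violations among protocols with obviously dominant strategies. Theorem~\ref{thm:frontier} drops the incentive constraint and finds the limiting frontier between winner privacy and loser privacy. Theorem~\ref{thm:main} follows by optimizing along this frontier. Section~\ref{sec:conclusion} lists what remains open, and the longer proofs are in Appendix~\ref{sec:proofs}.

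\section{Related Literature}\label{sec:lit}

The closest papers are \citet{HH} and \citet{CWZ}. From the first we take the framework and the idea that delaying a query protects its recipient. That paper also studies a descending protocol, based on \citet{Harstad}, and shows that one may restrict attention to protocols that move up or down for each bidder after a first threshold query. From the second we take the idea of challenging tentative winners and of settling the winners before the price. The case $a=n$ of Theorem~\ref{thm:maximal} is their result. What we add is the combination of two clocks, its maximality, and the matching lower bounds.

Obstructions to private computation go back to \citet{CK} and \citet{Kushilevitz}, and were applied to auctions by \citet{BS}. Our Lemma~\ref{lem:locked} adapts their argument, and that of \citet[Theorem~1]{HH}, to a prescribed set of privacy guarantees. \citet{MS} connect winner privacy to clock auctions, and \citet{Li} connects clock auctions to obvious dominance. Lemma~\ref{lem:osp} is a version of these connections for the discrete Vickrey rule.

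Other papers quantify privacy in different ways. \citet{FJS} and \citet{Ada} compare the sizes of the cells of a protocol with the sizes of the preimages of outcomes, and relate this ratio to communication cost. \citet{NO} show that protecting losers conflicts with credibility in the second-price auction, and bound from below the number of violations of credible protocols. \citet{GT} study the tradeoff between privacy from the auctioneer and privacy from rivals. Our frontier has a single observer, the designer, and trades off two groups of bidders.

\section{Model}\label{sec:model}

There are bidders $N=\{1,\dots,n\}$ with unit demand and $k$ identical items, where $1\le k\le n-2$. Types lie in $\Theta=\{1,\dots,m\}$, $m\ge2$. Only the order of types matters, so any finite set of values would do. Intervals of types are intervals of integers.

Ties are broken in favor of lower indices. To encode this, give type $v$ of bidder $i$ the \emph{score}
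\[
\score vi=v-\frac{i}{n+1}.
\]
At a profile $\bt\in\Theta^n$, the winners $W(\bt)$ are the bidders with the $k$ highest scores. The \emph{price-setter} $d(\bt)$ has the next highest score, and the price $t(\bt)$ is her type. The Vickrey rule is $\phi=(W,t)$. A winner's payoff is her type minus the price, and a loser's payoff is zero.

\subsection{Protocols and Violations}

By \citet[Proposition~1]{HH}, every extensive-form protocol distinguishes the same profiles as some iterative partition, so we work with these. A \emph{protocol} $P$ is a finite rooted tree whose nodes are product sets $R=\prod_iR_i$, with root $\Theta^n$. At an internal node, one bidder $i$ is \emph{queried}: $R_i$ is partitioned into at least two parts, and she names the part containing her type. The rule $\phi$ is constant on each leaf. Two profiles are \emph{distinguished} if they lie in different leaves.

The \emph{class} of bidder $i$ at $\bt$ is
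\[
C_i(\bt)=\{v\in\Theta:\phi(v,\bt_{-i})=\phi(\bt)\}.
\]
\begin{definition}
Bidder $i$ has a \emph{contextual privacy violation} at $\bt$ if $P$ distinguishes $\bt$ from $(v,\bt_{-i})$ for some $v\in C_i(\bt)$. Otherwise she is \emph{protected} at $\bt$. The set of pairs $(\bt,i)$ with a violation is $\Gamma(P)$. A protocol $P$ is \emph{maximally contextually private} if no protocol $Q$ has $\Gamma(Q)\subsetneq\Gamma(P)$.
\end{definition}

Thus $i$ is protected at $\bt$ exactly when no query on the path of $\bt$ splits $C_i(\bt)$. Classes are intervals. A winner's class consists of all types that win against $\bt_{-i}$, so it has the form $[x,m]$. While $i$ loses, the winners do not depend on her type, and the price is the maximum of her type and the $(k+1)$st highest of the other types. A loser's class is therefore contained in $[1,t(\bt)]$, and it is a singleton or has the form $[1,z]$.

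\subsection{Incentives}

In every protocol, truthful answers form an ex-post equilibrium. Indeed, any deviation imitates some type, and $\phi$ is strategy-proof. A protocol has \emph{obviously dominant strategies} if the following holds whenever a query to $i$ at $R$ separates types $x$ and $x'$: the lowest payoff of type $x$ from $\phi(x,\bt_{-i})$ is at least her highest payoff from $\phi(x',\bt'_{-i})$, where $\bt_{-i}$ and $\bt'_{-i}$ range over $R_{-i}$. This is the condition of \citet{Li} when bidders observe the node. If they observe less, his condition is stronger, and our lower bounds still apply.

\section{Maximal Contextual Privacy with Two Clocks}\label{sec:clocks}

We first give a test for whether a set of privacy guarantees can be met. We then define the protocols to which we apply it.

\subsection{Compatible Privacy Guarantees}

Let $S\subseteq\Theta^n\times N$. A \emph{box} $B=\prod_iB_i$ is a product of intervals. We say that $S$ \emph{links} adjacent types $v,v+1\in B_i$ if some $(\bt,i)\in S$ has $\bt_{-i}\in B_{-i}$ and $v,v+1\in C_i(\bt)$. We say that $S$ \emph{locks} $B$ if $\phi$ is not constant on $B$ and $S$ links all adjacent types in every $B_i$.

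\begin{lemma}\label{lem:locked}
There is a protocol $P$ with $\Gamma(P)\cap S=\emptyset$ if and only if $S$ locks no box.
\end{lemma}

\begin{proof}
Suppose that $S$ locks $B$. In any protocol, the smallest node containing $B$ is not a leaf, and its query separates adjacent types in some $B_i$. This produces a violation at the pair $(\bt,i)\in S$ that links them.

Conversely, suppose that no box is locked. Starting from $\Theta^n$, at each box on which $\phi$ is not constant, choose unlinked types $v,v+1$ of some bidder $i$ and ask whether $\theta_i>v$. Classes are intervals, so for $(\bt,i)\in S$ no query on the path of $\bt$ splits $C_i(\bt)$.
\end{proof}

\subsection{The Two-Clock Protocols}

All nodes of the following protocols are boxes, with $R_i=[\ell_i,u_i]$. Call $\score{\ell_i}i$ the \emph{floor} of bidder $i$ and $\score{u_i}i$ her \emph{ceiling}. Apart from a bidder who is currently being challenged, each bidder is \emph{seated}, \emph{waiting}, or \emph{out}. The \emph{standard} $s$ is the lowest floor of a seated bidder if $k$ bidders are seated, and is $0$ if fewer are seated. There are three operations.
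\begin{itemize}[itemsep=1pt]
\item To \emph{challenge} $j$, ask whether her score exceeds $s$. If it does, seat her. If not, she is out, and if $\ell_j>1$ she also reports her type.
\item To \emph{seat} $j$, add her to the seated bidders. If there are now $k+1$ of them, unseat the one with the lowest floor and challenge her.
\item To \emph{poll} $j$, ask whether $\theta_j=u_j$.
\end{itemize}
If the answer to a question is already known, the designer acts on it without making a query.

\begin{definition}
Let $0\le a\le n$. In the \emph{two-clock protocol} $P_a$, bidders $1,\dots,\min\{a,k\}$ are initially seated and the others are waiting.
\begin{description}[itemsep=1pt]
\item[Stage 1.] Challenge bidders $k+1,\dots,a$ in turn.
\item[Stage 2.] While some waiting bidder has a ceiling above $s$, take the waiting bidder $j$ with the highest ceiling. If she is the only waiting bidder and has never been queried, challenge her. Otherwise poll her, and seat her if she says yes.
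\item[Stage 3.] While the price is undetermined, poll the unseated bidder with the highest ceiling.
\end{description}
\end{definition}

The standard is the ascending clock, and the highest waiting ceiling is the descending clock. The winners are known when the two clocks meet. For $a=n$, Stage~2 is empty, and we obtain the exhaustive-challenge protocol of \citet{CWZ}.

\begin{example}
Let $k=1$, $m=10$ and $\bt=(6,2,3,4,9)$. Under $P_5$, bidders $2$, $3$ and $4$ each compete with bidder $1$ and drop out below the final price of $6$. All three have violations.

Under $P_2$, only bidder $2$ does so. Bidders $3$, $4$ and $5$ are then polled from the top until bidder $5$ accepts at $9$. Bidder $1$ loses her seat and reports $6$. Bidders $3$ and $4$ decline at $8$ and at $7$, and the auction ends. The designer knows only that their types are at most $6$, so they are protected. The violations fall on bidders $2$ and $5$.
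\end{example}

The following properties follow directly from the definition.
\begin{enumerate}[label=(P\arabic*),itemsep=1pt]
\item\label{p1} The standard never falls, and every out bidder has a ceiling below it. Every out or waiting bidder has $\ell_i=1$ or a known type.
\item\label{p2} When $j$ is polled, every other unseated bidder has a lower ceiling than $j$.
\item\label{p3} A bidder seated after a poll has a known score, which exceeds the ceilings of all waiting bidders. If she is later unseated, she is out at once and Stage~2 ends.
\end{enumerate}
By \ref{p3}, the only waiting bidder who can be challenged in Stage~2 is bidder $n$. A challenged bidder has a floor below $s$, so every accepted challenge raises a floor, and the protocol terminates. After Stage~2, there are $k$ seated bidders and all other ceilings are below $s$. Hence the seated bidders are the winners, and $P_a$ computes $\phi$.

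\begin{proposition}\label{prop:protected}
At every profile $\bt$, the protocol $P_a$ protects
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every winner who is not polled, and in particular every winner $i\le a$;
\item every loser $j>d(\bt)$ such that $j>a$ or $j>\max W(\bt)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A winner who is not polled only accepts challenges. Each type that she thereby excludes scores below the floors of $k$ other bidders, so it is not in her class. This proves (i).

For (ii), write $t=t(\bt)$ and $d=d(\bt)$. It suffices to show that $j$ never excludes a type in $[1,t]$. Suppose that she is polled about type $v$. By \ref{p2}, at most $k$ scores exceed $\score vj$, so $\score td\le\score vj$. Since $d<j$, this gives $t<v$. She therefore says no and excludes only $v$. In particular, she is never seated after a poll.

If she is ever challenged, then $j\le a$ or $j=n$, and in either case $j>\max W(\bt)$. At her first challenge, the $k+1$ bidders in $W(\bt)\cup\{d\}$ are all seated or out. One of them is out, so $s>\score td>\score tj$. She refuses, makes no report because $\ell_j=1$, and excludes no type in $[1,t]$.
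\end{proof}

An ascending bidder is thus protected when she wins. A descending bidder is protected when she loses and comes after the price-setter. The next theorem says that no violation of $P_a$ can be removed without creating another.

\begin{theorem}[Maximal Contextual Privacy of Two-Clock Protocols]\label{thm:maximal}
For every $m$ and every $a$ with $k\le a\le n$, the protocol $P_a$ is maximally contextually private for the $k$-item Vickrey rule.
\end{theorem}

The proof, in Appendix~\ref{app:maximal}, takes any violation and shows that, together with the pairs that $P_a$ protects, it locks a box.

\section{The Number of Violations}\label{sec:count}

Inclusion does not rank one maximal protocol above another, so we now count violations. Write $\theta_{[r]}$ for the $r$th highest type. A profile is \emph{separated} if
\[
\theta_{[k]}>\theta_{[k+1]}>\theta_{[k+2]}+1.
\]
At a separated profile with price $t$, call the $L=n-k-1$ losers other than the price-setter \emph{low bidders}. A low bidder's class is $[1,t]$, and a winner's class is $[t,m]$ or $[t+1,m]$. The price-setter's class is $\{t\}$, so she is always protected. No class is all of $\Theta$, so every bidder is queried. We say that a bidder \emph{arrives} when she is first queried.

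\begin{lemma}\label{lem:order}
Fix a protocol and an exchangeable prior on separated profiles. Given the multiset of types, the types listed in order of arrival are in uniformly random order.
\end{lemma}

\begin{proof}
The types of the earlier arrivals determine who arrives next. Given these types and the multiset, the remaining types are assigned uniformly at random to the unqueried bidders.
\end{proof}

\subsection{Obviously Dominant Strategies}

Call a protocol \emph{winner-private} if it protects every winner at every profile. Equivalently, every query is \emph{safe}: if it separates types $x<x'$ of bidder $i$ at node $R$, then $x$ loses against every $\bt_{-i}\in R_{-i}$. The next lemma is proved in Appendix~\ref{app:osp}.

\begin{lemma}\label{lem:osp}
A winner-private protocol has obviously dominant strategies. Conversely, a protocol with obviously dominant strategies that stops as soon as the outcome is determined is winner-private.
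\end{lemma}

\begin{theorem}[Fewest Violations under Obvious Dominance]\label{thm:osp}
The protocol $P_n$ has obviously dominant strategies. Under any exchangeable prior on separated profiles, the number of violations of any protocol with obviously dominant strategies first-order stochastically dominates that of $P_n$. The latter has mean $L(k+1)/(k+2)$.
\end{theorem}

\begin{proof}
The first sentence follows from Proposition~\ref{prop:protected}(i) and Lemma~\ref{lem:osp}. Put $L$ low bidders and $k+1$ other bidders in uniformly random order, and let $Z$ count the low bidders who precede the last of the others. The mean of $Z$ is $L(k+1)/(k+2)$. By Proposition~\ref{prop:protected} and exchangeability, the number of violations of $P_n$ is stochastically at most $Z$.

Let $P$ have obviously dominant strategies. Stopping as soon as the outcome is determined preserves this property and adds no violation, so we may assume that $P$ is winner-private. By Lemma~\ref{lem:order}, it suffices to show that a protected low bidder $j$ arrives after every member of $W(\bt)\cup\{d(\bt)\}$.

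Suppose instead that $j$ arrives at a node $R$ where some member $h$ is unqueried. Let $t=t(\bt)$ and $\ell_i=\min R_i$. The query separates some types $v$ and $v+1$, and $v\ge t$ because $j$ is protected. It is safe, so $k$ other bidders have $\ell_i\ge t$. These must be the members of $W(\bt)\cup\{d(\bt)\}$ other than $h$, and everyone else has $\ell_i\le t-2$. At the profile $\bl\in R$, each of these $k$ bidders wins, and would also win with type $t-1\notin R_i$. This contradicts winner privacy.
\end{proof}

\subsection{Winner Privacy and Loser Privacy}

We now allow all protocols. Call a prior \emph{fine} if types are independent and identically distributed and no type has probability above $n^{-3}$. Let $\nu(P)$ be the expected number of bidders with a violation. For example, the uniform prior is fine if $m\ge n^3$, and then $\nu(P)=|\Gamma(P)|/m^n$.

Under a fine prior, a profile is separated with probability at least $1-3n^{-2}$. To see this, generate the types as quantiles of independent uniform variables. A given spacing between their order statistics is at most $x$ with probability at most $nx$. Separation can fail only if the spacing above the price-setter is at most $n^{-3}$, or the spacing below her is at most $2n^{-3}$.

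Write $\Es$ for expectation conditional on separation. Let $\alpha(P)$ and $\beta(P)$ be the expected shares, under $\Es$, of winners and of low bidders who are protected. Then
\begin{equation}\label{eq:nu}
\bigl|\nu(P)-k(1-\alpha(P))-L(1-\beta(P))\bigr|\le 3/n.
\end{equation}
All constants implied by $O(\cdot)$ below are absolute, and we set
\[
\eta=k^{-1/2}+L^{-1/2}.
\]

\begin{theorem}[The Frontier]\label{thm:frontier}
Under a fine prior, every protocol satisfies
\begin{equation}\label{eq:frontier}
\beta\le\tfrac12\qquad\text{and}\qquad\alpha^2+2\beta\le1+O(\eta).
\end{equation}
For every $0\le a\le n$, the two-clock protocol $P_a$ satisfies
\begin{equation}\label{eq:attain}
\alpha\ge\frac an\qquad\text{and}\qquad2\beta\ge1-\frac{a(a-1)}{n(n-1)}\ge1-\Bigl(\frac an\Bigr)^2.
\end{equation}
\end{theorem}

As $k$ and $L$ grow, at any relative rate, the two-clock protocols thus trace out the whole limiting frontier $\alpha^2+2\beta=1$. The region in \eqref{eq:frontier} is convex, so randomizing over protocols does not enlarge it.

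The proof is in Appendix~\ref{app:frontier}. The square has a simple source. If a low bidder and the price-setter exchange types, the one who is low can be protected in at most one of the two resulting profiles. She is protected in neither if both bidders are approached from below. To protect a share $\alpha$ of the winners, the designer must approach a share of about $\alpha$ of all bidders from below, and so gives up a share of about $\alpha^2$ of the pairs.

\subsection{The Minimum over All Protocols}

\begin{theorem}[Fewest Violations]\label{thm:main}
Let $V$ be given by \eqref{eq:V}, and let $a^*=\min\{n,\lceil nk/L\rceil\}$. The protocol $P_{a^*}$ is maximally contextually private, and under every fine prior,
\begin{equation}\label{eq:main}
V-O(L^{3/5})\le\min_P\nu(P)\le\nu(P_{a^*})\le V+3/n.
\end{equation}
Moreover, $\min_P\nu(P)/V\to1$ and $\nu(P_{a^*})/V\to1$ as $n\to\infty$, uniformly over $1\le k\le n-2$ and over fine priors.
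\end{theorem}

The lower bound in \eqref{eq:main} is uninformative when $L$ is bounded. That case is covered by the following lemma, proved in Appendix~\ref{app:few}.

\begin{lemma}\label{lem:few}
For fixed $L$, we have $\min_P\nu(P)\ge L-o(1)$ as $n\to\infty$, uniformly over fine priors.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $a^*\ge k$, maximality follows from Theorem~\ref{thm:maximal}. Let
\[
g(y)=k(1-y)+\tfrac L2(1+y^2).
\]
The minimum of $g$ on $[0,1]$ is $V$, attained at $y=\min\{1,k/L\}$.

If $k\ge L$, then $a^*=n$, and the upper bound follows from \eqref{eq:nu} and \eqref{eq:attain}. If $k<L$, then $1\le a^*\le n-1$. With $y=a^*/n$,
\[
\frac{a^*(a^*-1)}{n(n-1)}=y^2-\frac{a^*(n-a^*)}{n^2(n-1)}\le y^2-\frac1{n^2}.
\]
Hence $\nu(P_{a^*})-3/n\le g(y)-L/(2n^2)=V+\frac L2\bigl((y-k/L)^2-n^{-2}\bigr)\le V$.

For the lower bound, we use \eqref{eq:frontier} in two ways. It gives
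\[
k(1-\alpha)+L(1-\beta)\ge g(\alpha)-O(L\eta).
\]
It also gives $\alpha\le y+O(\sqrt\eta)$ for $y=\sqrt{1-2\beta}\in[0,1]$, so that
\[
k(1-\alpha)+L(1-\beta)\ge g(y)-O(k\sqrt\eta).
\]
If $k\ge L$, then $L\eta\le2\sqrt L$. If $k<L$, then
\[
\min\{L\eta,k\sqrt\eta\}\le2\min\{Lk^{-1/2},k^{3/4}\}\le2L^{3/5}.
\]
This proves \eqref{eq:main}.

Finally, any sequence of instances with $n\to\infty$ has a subsequence along which $L\to\infty$ or $L$ is constant. In the first case both ratios tend to one by \eqref{eq:main}, since $V\ge L/2$. In the second case $V=L$ eventually, and Lemma~\ref{lem:few} supplies the lower bound.
\end{proof}

Theorems~\ref{thm:osp} and~\ref{thm:main} together measure the privacy cost of obvious dominance. If $k/n\to\kappa\in(0,1)$, the exhaustive-challenge protocol is asymptotically optimal among all protocols exactly when $\kappa\ge1/2$. For $\kappa<1/2$, the optimum protects some of the winners and some of the losers. At $\kappa=1/3$, for instance, protecting all the winners or none of them leaves a share of at least $2/3$ of the bidders with violations, while the optimum is $7/12$. The factor by which obvious dominance raises the number of violations tends to $4/3$ for $k=1$, and to $2$ when $1\ll k\ll n$.

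\section{Conclusion}\label{sec:conclusion}

Maximally contextually private protocols for the same auction can differ by a factor of almost two in the number of bidders they expose. In a large auction, the smallest number is reached by dividing the bidders between two clocks, in a proportion that depends only on $k/n$.

Three questions remain open. First, Theorems~\ref{thm:frontier} and~\ref{thm:main} are asymptotic. We do not determine the exact unconstrained minimum at finite $n$, and we do not claim that the error terms are sharp. Second, these two theorems concern fine priors. With correlated values or a coarse grid, the designer may be able to guess the exact price, and the frontier may be different. Third, Theorem~\ref{thm:maximal} gives a family of maximally contextually private protocols, but not a list of all of them.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Maximal Contextual Privacy of Two-Clock Protocols}\label{app:maximal}

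\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Fix $(\bt,j)\in\Gamma(P_a)$, and let $S$ consist of $(\bt,j)$ and all pairs outside $\Gamma(P_a)$. By Lemma~\ref{lem:locked}, it suffices to show that $S$ locks a box.

Let $C=C_j(\bt)$, and let $R$ be the first node on the path of $\bt$ whose query splits $C$. Then $C\subseteq R_j$ and $|C|\ge2$. If $j$ loses at $\bt$, then $C=[1,z]$ for some $z$, so $\ell_j=1$ and the query is a poll or a challenge. If $j$ wins, then $m-1,m\in C$, and she is polled by Proposition~\ref{prop:protected}(i). This happens in Stage~2, so her first query is a poll about type $m$, and $R$ is the node of that query. This leaves three cases.

\medskip\noindent
\emph{Case 1: $j$ loses and is polled at $R$.} Let $t=t(\bt)$. The poll splits $C$, so $z=u_j$. We have $z\le t$, and $t\le u_j$ by \ref{p2}. Hence $u_j=z=t\ge2$. Since $j$ loses with type $t$, there are $k$ bidders with scores above $\score tj$. They are the winners, and by \ref{p2} they are the seated bidders.

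Let $T$ consist of $j$ and all other losers of type $t$. By \ref{p2}, each $i\in T\setminus\{j\}$ has $i>j$ and $u_i=t$. Put $B_i=\{t-1,t\}$ for $i\in T$ and $B_i=\{\theta_i\}$ otherwise. The price is $t-1$ at the bottom corner of $B$, and $t$ at the top corner $\bt'=(t,\bt_{-j})$. The pair $(\bt,j)$ links the two types of $j$.

Each $i\in T\setminus\{j\}$ has class $[1,t]$ at $\bt'$, so it remains to show that she is protected there. If $R$ is in Stage~2, then $i>j=d(\bt')$ and $j>a$, and Proposition~\ref{prop:protected}(ii) applies. If $R$ is in Stage~3, the price is undetermined at $R$, so $\ell_i<t$, and $R_i=[1,t]$ by \ref{p1}. At $\bt'$ the protocol reaches $R$, bidder $j$ says yes, and the protocol stops. So $i$ is protected, and $B$ is locked.

\medskip\noindent
\emph{Preparation for Cases 2 and 3.} In both remaining cases, $R$ is in Stage~1 or~2, bidder $j$ is unseated, $R_j=\Theta$, and $\score1j<s<\score mj$. Since $a\ge k$, exactly $k$ bidders are seated and $s\ge\score1k$. Put
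\[
B_i=\{\theta_i\}\text{ if $i$ is out at $R$},\qquad B_i=R_i\text{ otherwise}.
\]
At the bottom corner of $B$ the seated bidders win. If $j$'s type is then raised to $m$, she wins. So $\phi$ is not constant on $B$. A seated bidder with $|B_i|\ge2$ has not been polled and has $u_i=m$. At the bottom corner her class contains $B_i$, and she is protected by Proposition~\ref{prop:protected}(i). So her types are linked. It remains to link the types of $j$ and of the waiting bidders.

Every out bidder, every unpolled seated bidder, and any bidder under challenge has a lower index than every waiting bidder. This is clear in Stage~1. In Stage~2, if anyone is waiting, all these indices are at most $a$ by \ref{p3}. We use the following claim.

\begin{quote}
\emph{Claim.} Let $i$ be waiting and $2\le v\le u_i$. Let $K$ consist of the seated bidders and one more bidder $h\ne i$, where $h=j$ if $j$ is being challenged, and $h$ is waiting otherwise. Suppose that $\bt'\in B$ gives every member of $K$ a score above $\score vi$, gives type $v$ to some member of $K$, and gives type $1$ to all waiting bidders outside $K$. Then $S$ links all adjacent types of $i$ in $[1,v]$.
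\end{quote}

Since $k+1$ other bidders score above $\score vi$, we have $[1,v]\subseteq C_i(\bt')$. Each of the top $k+1$ bidders at $\bt'$ is in $K$ or is out. If one of them is out, the $k$ seated bidders outrank her, so she is $d(\bt')$, and $d(\bt')<i$. Otherwise $d(\bt')$ is the lowest-scoring member of $K$. She has type $v$ and a score above $\score vi$, so again $d(\bt')<i$. In Stage~1, all winners at $\bt'$ have indices below $i$. In Stage~2, $i>a$. In both stages Proposition~\ref{prop:protected}(ii) gives $(\bt',i)\in S$, which proves the claim.

\medskip\noindent
\emph{Case 2: $j$ loses and is challenged at $R$.} The pair $(\bt,j)$ links the types of $j$ in $[1,z]$. The challenge splits $[1,z]$, so $\score zj>s$. Take the bottom corner of $B$ and raise $j$'s type to $z$. She then wins without being polled, so she is protected, and this links her types in $[z,m]$.

For a waiting bidder $i$ with $u_i\ge2$, apply the claim with $v=u_i$. Give $j$ type $v$, and give each seated bidder her highest possible type. The score of $j$ exceeds $\score vi$ because $j<i$. The same holds for unpolled seated bidders, who have type $m$ and lower indices, and for polled seated bidders by \ref{p3}. So $B$ is locked.

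\medskip\noindent
\emph{Case 3: $j$ wins and is polled about type $m$ at $R$.} Polls in Stage~2 are made in decreasing order of score. Hence a waiting bidder $i$ has $u_i=m-1$ if $i<j$, and $u_i=m$ if $i\ge j$. Also, every polled seated bidder has type $m$. Thus all seated bidders have $m$ as a possible type and have indices below $j$. Let $e$ be the seated bidder with the lowest floor. Since $s<\score mj$, we have $\ell_e<m$. So $e$ has not been polled, and $m-1\in B_e$. Finally, some bidder other than $j$ is waiting, since otherwise $j$ would have been challenged.

Let $i$ be waiting, possibly $i=j$. If $m\ge3$, apply the claim with $v=m-1$. Take $h=j$ if $i\ne j$, and let $h$ be any other waiting bidder if $i=j$. Give $e$ type $m-1$, the other seated bidders type $m$, and $h$ type $u_h$. All these scores exceed $\score{m-1}i$, so the types of $i$ in $[1,m-1]$ are linked.

For a waiting bidder $i>j$, the types $m-1$ and $m$ are linked by the claim with $v=m$ and $h=j$, giving type $m$ to all of $K$. For $j$ they are linked by $(\bt,j)$. So $B$ is locked.
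\end{proof}

\subsection{Obvious Dominance and Winner Privacy}\label{app:osp}

\begin{proof}[Proof of Lemma~\ref{lem:osp}]
Suppose that a safe query separates $x<x'$. Truthful payoffs are nonnegative. If $x'$ imitates $x$, she loses. If $x$ imitates $x'$ and wins, she pays the $k$th highest of the other types, which is at least $x$ because $x$ would have lost. Neither imitation can give a positive payoff. This proves the first statement.

For the converse, suppose that there is an unsafe query. Take one with no unsafe predecessor, to bidder $i$ at node $R$. It separates types $x<x'$ such that $x$ wins against some profile in $R_{-i}$. Let $\ell_h=\min R_h$, and let $p(\bt_{-i})$ be the $k$th highest type in $\bt_{-i}$. Then $x$ wins against $\bl_{-i}$ at the price $p(\bl_{-i})\le x$.

By obvious dominance, type $x'$ obtains at least $x'-p(\bl_{-i})>0$ against every profile in $R_{-i}$. Since $p$ is nondecreasing, it is constant on $R_{-i}$, with a value below $m$. Hence at most $k-1$ bidders $h\ne i$ have $m\in R_h$, and at least $n-k$ have $m\notin R_h$. For each of the latter, the query that separated $R_h$ from $m$ was safe, so she loses throughout $R$. The remaining $k$ bidders, including $i$, therefore win throughout $R$ at the price $p(\bl_{-i})$. So the protocol would have stopped at $R$, a contradiction.
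\end{proof}

\subsection{The Frontier}\label{app:frontier}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
Conditional on separation, the prior is exchangeable. Each bidder wins with probability $k/n$, and bidder $j$ is low with $d(\bt)<j$ with probability $L(j-1)/(n(n-1))$. Summing over $i\le a$ and over $j>a$ in Proposition~\ref{prop:protected} gives \eqref{eq:attain}.

To prove \eqref{eq:frontier}, fix any protocol. Consider a separated profile with price $t$ and price-setter $d$. For $\tau=1,\dots,n$, let $R^\tau$ be the node at which the $\tau$th bidder arrives. At this node $r=n-\tau+1$ bidders are unqueried, including her. Define:
\begin{itemize}[itemsep=1pt]
\item $k_\tau$ and $L_\tau$, the numbers of unqueried winners and unqueried low bidders;
\item $A_\tau$, the indicator that the query at $R^\tau$ splits $[1,t]$;
\item $D_\tau$, the indicator that $R^\tau_d\not\supseteq[1,t]$;
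\item $w_\tau$, the number of previously queried winners $i$ with $R^\tau_i\supseteq[t,m]$;
\item $z_\tau$, the number of low bidders $i$, queried or not, with $R^\tau_i\supseteq[1,t]$.
\end{itemize}
Let $\mathcal F_\tau$ be generated by the multiset of types and the types of the first $\tau-1$ arrivals. All these quantities are $\mathcal F_\tau$-measurable. By Lemma~\ref{lem:order}, given $\mathcal F_\tau$, the $\tau$th arrival wins with probability $k_\tau/r$ and is low with probability $L_\tau/r$. Put
\[
\xi_\tau=\Bigl|\frac{nk_\tau}{rk}-1\Bigr|+\Bigl|\frac{nL_\tau}{rL}-1\Bigr|.
\]
The variables $k_\tau$ and $L_\tau$ are hypergeometric, with means $rk/n$ and $rL/n$, and with variances at most their means. Thus $\Es\xi_\tau\le\eta\sqrt{n/r}$, and
\begin{equation}\label{eq:xi}
\frac1n\sum_\tau\Es\xi_\tau\le2\eta.
\end{equation}

\medskip\noindent
\emph{Step 1: Exchanging two losers.} Let $j$ be low at $\bt$, and let $\bt'$ be obtained by exchanging the types of $j$ and $d$. Call $(\bt,j)$ and $(\bt',d)$ partners. The two profiles have equal probability. Which of $j$ and $d$ arrives first depends only on the other types, so the price-setter arrives first in exactly one of the two partners. At most one partner is protected, because together they lock the box in which $j$ and $d$ range over $\{t-1,t\}$ and the other types are fixed.

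Suppose that $j$ is the $\tau$th arrival at $\bt$ and that $A_\tau=D_\tau=1$. Then $d$ arrived before $j$, and neither partner is protected. Indeed, the class of $j$ at $\bt$ is split at $R^\tau$. Also, $R^\tau_j=\Theta$ and some $x\le t$ is missing from $R^\tau_d$. So when $j$ has type $t$, the protocol distinguishes types $t$ and $x$ of bidder $d$, and both lie in $C_d(\bt')$. Summing over pairs of partners gives
\[
L\beta\le\frac L2-\sum_\tau\Es\Bigl[A_\tau D_\tau\frac{L_\tau}r\Bigr].
\]
In particular, $\beta\le1/2$. Since $L_\tau/r\ge(1-\xi_\tau)L/n$, we obtain from \eqref{eq:xi} that
\begin{equation}\label{eq:step1}
\frac1n\sum_\tau\Es[A_\tau D_\tau]\le\frac12-\beta+2\eta.
\end{equation}

\medskip\noindent
\emph{Step 2: First queries treat winners and low bidders alike.} Let $Y_\sigma$ be $1/k$ if the $\sigma$th arrival wins, $-1/L$ if she is low, and $0$ otherwise. Let $\Delta_\tau=\sum_{\sigma<\tau}A_\sigma Y_\sigma$. The first query to a winner counted by $w_\tau$ kept $[t,m]$ together, so it split $[1,t]$. A low bidder whose first query split $[1,t]$ before $R^\tau$ is not counted by $z_\tau$. Hence
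\begin{equation}\label{eq:step2}
\frac{w_\tau}k+\frac{z_\tau}L\le1+\Delta_\tau.
\end{equation}
We have $|\Es[Y_\sigma\mid\mathcal F_\sigma]|\le\xi_\sigma/n$ and $\Es Y_\sigma^2=(1/k+1/L)/n$. Decompose $\Delta_\tau$ into its predictable and martingale parts. The first has expected absolute value at most $2\eta$ by \eqref{eq:xi}, and the second has second moment at most $\eta^2$. So $\Es|\Delta_\tau|\le3\eta$.

\medskip\noindent
\emph{Step 3: Rotating three types.} We claim that
\begin{equation}\label{eq:rotate}
\Es[A_\tau(1-D_\tau)w_\tau L_\tau]\le\Es[A_\tau D_\tau z_\tau k_\tau].
\end{equation}
The left side counts triples $(\bt,i,f)$, weighted by the probability of $\bt$, such that $A_\tau=1$, $D_\tau=0$, bidder $i$ is counted by $w_\tau$, and $f$ is an unqueried low bidder. Define $\bt'$ by
\[
\theta'_i=t,\qquad\theta'_d=\theta_f,\qquad\theta'_f=\theta_i,
\]
leaving the other types unchanged. This permutes the types, so $\bt'$ is separated and has the same price and probability as $\bt$. It lies in $R^\tau$, because $R^\tau_i\supseteq[t,m]$, $R^\tau_d\supseteq[1,t]$ and $R^\tau_f=\Theta$. So $R^\tau$ is also the node of the $\tau$th arrival at $\bt'$, and $A_\tau=1$ there.

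The price-setter at $\bt'$ is $i$. She has been queried and $R^\tau_i\supseteq[t,m]$, so $R^\tau_i\not\supseteq[1,t]$, and $D_\tau=1$ at $\bt'$. Moreover, at $\bt'$ bidder $d$ is counted by $z_\tau$, and $f$ is an unqueried winner. So the right side counts the triple $(\bt',d,f)$. This triple determines $i=d(\bt')$ and hence $\bt$, so the map is injective. This proves \eqref{eq:rotate}.

Divide \eqref{eq:rotate} by $rkL/n$. Since $w_\tau\le k$ and $z_\tau\le L$,
\[
\Es\Bigl[A_\tau(1-D_\tau)\frac{w_\tau}k\Bigr]\le\Es\Bigl[A_\tau D_\tau\frac{z_\tau}L\Bigr]+\Es\xi_\tau.
\]
Add $\Es[A_\tau D_\tau w_\tau/k]$ to both sides and use \eqref{eq:step2}. This gives
\[
\Es[A_\tau w_\tau/k]\le\Es[A_\tau D_\tau]+3\eta+\Es\xi_\tau.
\]
Averaging over $\tau$ and using \eqref{eq:xi} and \eqref{eq:step1},
\begin{equation}\label{eq:step3}
\frac1n\sum_\tau\Es\Bigl[A_\tau\frac{w_\tau}k\Bigr]\le\frac12-\beta+7\eta.
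\end{equation}

\medskip\noindent
\emph{Step 4: Counting pairs of protected winners.} Let $X$ be the number of protected winners, and let $J_\tau$ indicate that the $\tau$th arrival wins. For a type $v$, define
\begin{align*}
H_\tau(v)={}&k\cdot\ind\bigl\{\text{the query at $R^\tau$ is the partition }\{[1,v],[v+1,m]\}\bigr\}\\
&+\#\bigl\{\text{previously queried }i:\theta_i>v=\max(\Theta\setminus R^\tau_i)\bigr\}.
\end{align*}
Consider two protected winners, the later of whom is the $\tau$th arrival. The query at $R^\tau$ keeps $[t+1,m]$ together, so either it is the partition $\{[1,t],[t+1,m]\}$ or $A_\tau=1$. The earlier winner $i$ has $R^\tau_i\supseteq[t+1,m]$, so either she is counted by $w_\tau$ or $t=\max(\Theta\setminus R^\tau_i)$. Therefore
\begin{equation}\label{eq:pairs}
\binom X2\le\sum_\tau J_\tau A_\tau w_\tau+\sum_\tau J_\tau H_\tau(t).
\end{equation}
Since $k_\tau/r\le(1+\xi_\tau)k/n$, inequalities \eqref{eq:xi} and \eqref{eq:step3} give
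\begin{equation}\label{eq:first}
\Es\sum_\tau J_\tau A_\tau w_\tau\le k^2\Bigl(\frac12-\beta+9\eta\Bigr).
\end{equation}

\medskip\noindent
\emph{Step 5: Exact guesses of the price are rare.} This step bounds the last sum in \eqref{eq:pairs}, and it is the only one that uses independence. We work with the unconditional prior. Conditioning on separation at most doubles the resulting bounds.

Let $q(v)=\Pr(\theta_1>v)$. Call $v$ \emph{typical} if $q(v)\le2k/n$ and $1-q(v)\ge(n-k)/(2n)$. At a separated profile, exactly $k$ types exceed $t$. If $t$ fails the first condition, then at most $k$ types exceed the largest $v$ that fails it. Their number is binomial with mean above $2k$, so this has probability at most $2/k$ by Chebyshev's inequality. If $t$ fails the second condition, then at least $n-k$ types are at most the largest $v$ that fails it. Their number is binomial with mean below $(n-k)/2$, so this has probability at most $2/(n-k)$. Thus atypical prices contribute $O(k^2\eta)$ to $\Es\binom X2$.

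Now condition on the types of the first $\tau-1$ arrivals, on the event that there is a $\tau$th arrival. This fixes the function $H_\tau$, and the other $r$ types remain independent draws from the prior. A type $v$ can be the price only if at most $k$ queried bidders have types above $v$. The sum of $H_\tau(v)$ over these $v$ is at most $2k$. Indeed, the first term of $H_\tau$ is nonzero for at most one $v$. In the second term, each bidder is counted for at most one $v$, and her type exceeds the smallest of the $v$ under consideration.

For a separated profile to have price $v$ and $J_\tau=1$, the $\tau$th arrival must have a type above $v$, and a specified number of the other $r-1$ unqueried bidders must too. By the standard bound on the largest binomial probability, for typical $v$ and $q=q(v)$ this has conditional probability at most
\[
q\,\max_h\Pr\bigl(\mathrm{Bin}(r-1,q)=h\bigr)=O\biggl(\sqrt{\frac q{r(1-q)}}\biggr)=O\biggl(\sqrt{\frac k{r(n-k)}}\biggr).
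\]
Multiplying by $2k$ and summing over $r=1,\dots,n$ gives
\[
\Es\Bigl[\ind\{t\text{ typical}\}\sum_\tau J_\tau H_\tau(t)\Bigr]=O\biggl(k^2\sqrt{\frac n{k(n-k)}}\biggr)=O(k^2\eta).
\]

Together with \eqref{eq:pairs} and \eqref{eq:first}, this yields $\Es\binom X2\le k^2\bigl(\frac12-\beta+O(\eta)\bigr)$. Finally,
\[
\alpha^2=\frac{(\Es X)^2}{k^2}\le\frac{2\,\Es\binom X2+k}{k^2}\le1-2\beta+O(\eta).\qedhere
\]
\end{proof}

\subsection{Auctions with Few Losers}\label{app:few}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Fix $\varepsilon\in(0,1)$ and a protocol with $\nu(P)\le L$. Let $F$ be the distribution function of a type, and let $b$ be the least type with $F(b)\ge\varepsilon/n$. Then $F(b)\le\varepsilon/n+n^{-3}$. For each first query to a bidder, fix a type $c$ such that the query separates $c$ from $c+1$. Call the query \emph{bold} if $c>b$ and at least $\varepsilon n$ other bidders are unqueried.

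Condition on reaching a bold query to bidder $j$. Consider the event that $\theta_j>b$ and at least $L+1$ of the other unqueried bidders have types at most $b$. By the Poisson limit of the binomial distribution, for large $n$ this event has probability at least some $\gamma>0$ that depends only on $\varepsilon$ and $L$. On this event, at most $k-1$ other types exceed $b$, so $j$ wins with every type above $b$. Her class then contains $c$ and $c+1$, and she has a violation.

The expected number of bold queries is therefore at most $L/\gamma$, and at most $2L/\gamma$ conditional on separation. By Lemma~\ref{lem:order}, conditional on separation and on the past, a bold query goes to a low bidder with probability at most $L/(\varepsilon n)$. So the expected number of low bidders who receive a bold query is $o(1)$.

A protected low bidder $j$ has $c\ge t>\theta_j$. If her first query is not bold, then either she is among the last $\varepsilon n+1$ arrivals or $\theta_j<b$. Under $\Es$, the expected number of low bidders of the first kind is at most $L(\varepsilon+1/n)$. The expected number of the second kind is at most $2n\Pr(\theta_1<b)\le2\varepsilon$. Thus $L\beta\le(L+2)\varepsilon+o(1)$, and \eqref{eq:nu} gives
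\[
\nu(P)\ge L-(L+2)\varepsilon-o(1).
\]
The error term does not depend on the protocol or the prior, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
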